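\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Frechet}{Fr\'echet}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\polylog}{polylog}

\title{Sharp bounds for multilevel range reporting,\\ with consequences for curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Afshani and Driemel proved that a pointer machine answering $t$-level stabbing queries in the plane in time $Q+O(k)$, where $k$ is the output size, needs space $\Omega\big((n/Q)^2(\log(n/Q)/\log\log n)^{t-1}\big)$ for fixed $t$. We prove the bound $\Omega\big((n/Q)^d\log^{t-1}(n/Q)\big)$ in every dimension $d\ge2$. Our bound allows up to logarithmically many levels, where the overhead becomes polynomial. It holds already for uniformly random queries, and for fixed $t$ we show that it is optimal when the components of the query are independent.

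At the two ends of the trade-off we obtain tight worst-case bounds. With $n^d\polylog n$ space, the optimal query time is $\Theta(\log^{t-1}n/(\log\log n)^{t-2})$. For the dual problem with query time $n^{1-1/d}\polylog n$, the optimal space is $\Theta(n(\log n/\log\log n)^{t-1})$. The lower bounds carry over to range reporting under the \Frechet{} distance in $\R^d$. For the continuous distance, near-linear space forces query time $n^{1-1/(2d-2)}/\polylog n$, which answers a question of Afshani and Driemel in this model.
\end{abstract}

\section{Introduction}

A similarity query in a collection of trajectories imposes several geometric conditions at once, roughly one for each vertex. The usual way to search under several conditions is a multilevel data structure. A tree handles the first condition, its nodes carry trees for the second, and so on. With $t$ levels in $\R^d$ this multiplies the single-level space bound $n+(n/Q)^d$ by $\log^{O(t)}n$~\cite{Mat93,Chan12}.

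\paragraph{The price of a level.}
Part of this overhead can be avoided. Chan and Zheng~\cite{CZ} removed it for simplex stabbing and related problems by rearranging the levels. For independent levels, however, Afshani and Driemel~\cite{AD} showed that an overhead is necessary. In the plane, the space $S$ and the query time $Q+O(k)$ of a pointer machine must satisfy
\begin{equation}\label{eq:AD}
S=\Omega\Big(\frac nQ\Big)^{2}\,\frac{\big(\frac{\log(n/Q)}{\log\log n}\big)^{t-1}}{2^{O(2^t)}}
\quad\text{and}\quad
S=\Omega\Big(\frac nQ\Big)^{2}\,\Theta\Big(\frac{\log(n/Q)}{t^{3+o(1)}\log\log n}\Big)^{t-1-o(1)} .
\end{equation}
They derived the same bounds for range reporting among curves under the \Frechet{} distance. These bounds have no matching upper bound, they show no overhead once $t$ exceeds $\log^{1/3}n$, and they do not grow with the dimension.

\begin{question}
What exactly does one level cost in $\R^d$?
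\end{question}

We answer this in the worst case at both ends of the trade-off. In between, we answer it for queries with independent components, which is the setting in which \eqref{eq:AD} was proved. For worst-case queries in between we improve the lower bound, but we do not match it.

\section{Definitions and Problem Statement}

A \emph{slab} is the closed region between two parallel hyperplanes. A \emph{$t$-point} $\bx=(x^{(1)},\dots,x^{(t)})$ is a tuple of points of $\R^d$, and a \emph{$t$-slab} $\bs$ is a tuple of slabs. We say that $\bs$ contains $\bx$ if $x^{(j)}\in s^{(j)}$ for every \emph{level} $j$.

\begin{problem}[Multilevel stabbing]\label{p:stab}
Store $n$ $t$-slabs so that those containing a query $t$-point can be reported.
\end{problem}
\begin{problem}[Multilevel range reporting]\label{p:range}
Store $n$ $t$-points so that those contained in a query $t$-slab can be reported.
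\end{problem}
\begin{problem}[\Frechet{} queries]\label{p:fr}
Store $n$ polygonal curves in $\R^d$ so that those within discrete (or continuous) \Frechet{} distance $1$ of a query curve can be reported.
\end{problem}

The continuous \Frechet{} distance is the infimum, over simultaneous monotone traversals of two curves, of the largest distance between the two current points. In the discrete distance the traversals jump from vertex to vertex.

\paragraph{The pointer machine model.}
We use the model of~\cite{Cha90,CR,AD}. A data structure is a rooted directed graph of out-degree at most two, and each node stores at most one input element. Any constant out-degree reduces to two at a constant-factor loss. The \emph{size} $S$ is the number of nodes. The \emph{cost} of a query is the least number of nodes in a tree that starts at the root, follows pointers, and contains a copy of every output element. Thus the cost depends only on the output.

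\emph{Query time $Q$} means that a query with $k$ outputs costs at most $Q+Ck$, where $Q\ge1$ and $C$ is a fixed positive integer. Throughout, $d\ge2$ is fixed, $n$ is large, and $\log=\log_2$. Hidden constants may depend on $d$ and $C$. They may also depend on $t$, except in Theorem~\ref{t:main} and its \Frechet{} version.

\section{Related Work}

To our knowledge, \eqref{eq:AD} is the strongest published trade-off for Problem~\ref{p:stab}. An obstacle to raising the dimension is that the published single-level bounds for $d\ge3$ either lose a factor $n^{\eps}$~\cite{CR} or $2^{O(\sqrt{\log n})}$~\cite{Afs}, or are tight only near linear space~\cite{AC1}. Such losses hide every logarithmic factor. Afshani and Cheng~\cite{AC1} name multilevel lower bounds as a remaining challenge.

The orthogonal analogues of our two worst-case results are Chazelle's space bound for range reporting~\cite{Cha90} and the query bound of Afshani, Arge and Larsen for rectangle stabbing~\cite{AAL}. Blank and Driemel~\cite{BD} transferred these to \Frechet{} queries among one-dimensional curves. For curves in $\R^d$, Cheng and Huang~\cite{CH} gave structures with logarithmic query time and large polynomial space. The exponent $2d-2$, the dimension of the space of lines, appears in the lower bound of Afshani and Cheng~\cite{AC2} for intersection queries with lines.

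\section{Our Results}

\begin{theorem}\label{t:main}
There is $\eta=\eta(d,C)>0$ with the following property. Let $Q\ge\log n$ and $1\le t\le\frac13\log(n/Q)$. There is a set of $n$ $t$-slabs in $\R^d$ for which every stabbing structure with query time $Q$ has size
\[
S\ \ge\ \eta\Big(\frac nQ\Big)^{d}\Big(\frac{\eta\log(n/Q)}{t}\Big)^{t-1}.
\]
This holds even if the bound $Q+Ck$ is required only in expectation, for a query drawn uniformly from $[0,1]^{dt}$.
\end{theorem}

Compared with \eqref{eq:AD}, the exponent $2$ becomes $d$, the factor $\log\log n$ disappears, and $t^{3+o(1)}$ becomes $t$. When $t$ is a small constant times $\log(n/Q)$, the bound is $(n/Q)^{d+\Omega(1)}$. For fixed $t$ the theorem cannot be improved as stated:

\begin{theorem}\label{t:product}
Let $\log^{t+1}n\le Q\le n/2$. For every set of $n$ $t$-slabs and every query distribution $\mu_1\times\dots\times\mu_t$, there is a stabbing structure of size $O(n+(n/Q)^d\log^{t-1}(n/Q))$ that is correct for all queries and has expected cost $O(Q+\E[k])$.
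\end{theorem}

At the ends of the trade-off the levels cost much more, and we determine the worst-case cost up to constant factors.

\begin{theorem}\label{t:fast}
Let $t\ge2$ and $\log^tn\le h\le n$. The optimal query time for multilevel stabbing with size $hn^d$ is
\[
\Theta\Big(\log n\,\Big(\frac{\log n}{\log h}\Big)^{t-2}\Big).
\]
The lower bound needs only $\log n\le h\le n$.
\end{theorem}

For example, query time $O(\log n)$ takes space $n^d\polylog n$ with two levels, but $n^{d+\Omega(1)}$ with three.

\begin{theorem}\label{t:small}
There is a constant $\beta=\beta(d,t)$ such that, for $\log^{\beta}n\le h\le n^{1/d}$, the optimal size for multilevel range reporting with query time $hn^{1-1/d}$ is
\[
\Theta\Big(n\,\Big(\frac{\log n}{\log h}\Big)^{t-1}\Big).
\]
The lower bound needs only $\log n\le h\le n^{1/d}$.
\end{theorem}

\begin{theorem}\label{t:fr}
Consider \Frechet{} queries in $\R^d$. Put $(D,t_1,t_2)=(d,\,t,\,2t)$ for the discrete distance and $(D,t_1,t_2)=(2d-2,\,2t,\,3t+1)$ for the continuous distance.
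\begin{enumerate}
\item[(i)] Let the inputs have $t_2$ vertices and the queries $t_1$ vertices. Then the bound of Theorem~\ref{t:main} holds in the worst case. If $t\ge2$ and $S\le hn^D$ with $\log n\le h\le n$, then $Q=\Omega(\log n\,(\log n/\log h)^{t-2})$.
\item[(ii)] Let the inputs have $t_1$ vertices and the queries $t_2$ vertices. If $Q\le hn^{1-1/D}$ with $\log n\le h\le n^{1/D}$, then $S=\Omega(n(\log n/\log h)^{t-1})$. If $S\le hn$ with $h\ge1$, then $Q=\Omega(n^{1-1/D}/h^{O(1)})$.
\end{enumerate}
\end{theorem}

The fifth open problem of~\cite{AD} asks whether continuous \Frechet{} queries in dimension $d\ge3$ admit near-linear space with query time $n^{1-1/d}\polylog n$. Part (ii) rules this out on a pointer machine, even when the inputs are segments. Part (i) gives the higher-dimensional lower bounds requested in their eighth problem.

\paragraph{A correction.}
Section~7 of the arXiv version of~\cite{AD} states multilevel structures with space $n(\log\log n)^{O(1)}$ and query time $n^{1-1/d}\polylog n$, for a constant number of levels or vertices. Theorems~\ref{t:small} and~\ref{t:fr} show that these bounds cannot hold. The query recurrence in Section~7.1 there bounds $\sum_i|P_i|^{1-1/d}$ by $O(n^{1-1/d})$ for a partition of $n$ points into at least $n^\eps$ parts. That sum can be polynomially larger.

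\section{Outlines of the Technical Proofs}

\subsection{Outline of the lower bounds}
As in~\cite{AD}, the input is a union of tilings of the unit cube by $t$-slabs, with a fixed product of thicknesses. The proof of \eqref{eq:AD} arranges that \emph{every} small set of $t$-slabs has a small intersection, and then applies Afshani's volume argument~\cite{Afs}. For $d\ge3$ this requirement leads to a problem of Heilbronn type.

We ask for less. We traverse the search tree of a query and keep one matrix per level, which summarizes the normals of the outputs seen so far. Its memory decays exponentially. The determinants of these matrices measure how well the recent outputs pin down the query, and a volume argument bounds them in terms of $S$. On the other hand, random normals make the determinants large on average, in whatever order the outputs are found. This step uses the telescoping identity known in online learning as the elliptical potential lemma (see, e.g.,~\cite{APS}).

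For the ends of the trade-off we use few tilings, with widely separated thicknesses and with normals on the moment curve.

\subsection{Outline of the data structures}
For Theorem~\ref{t:product} we group the input by the measures of its slabs and build a structure without logarithmic overhead for each group. The upper bounds in Theorems~\ref{t:fast} and~\ref{t:small} use standard cutting and partition trees, with secondary structures at only every $\Theta(\log h)$-th depth.

\subsection{Organization}
Section~\ref{s:lb} contains the lower bounds and Section~\ref{s:ds} the data structures. Section~\ref{s:end} lists what remains open.

\section{Lower Bounds}\label{s:lb}

\subsection{Definitions}
For each possible output, fix a smallest tree that serves it. Its \emph{tour} is the list of nodes met by a depth-first traversal, including returns to a parent. The tour has fewer than twice as many entries as the tree has nodes. We may pad it by repeating the root. Positions in a tour are called \emph{times}. For each output element we fix one \emph{reporting time}, at which the tour is at a node storing that element.

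A \emph{window of length $\lambda$} is a list of $\lambda+1$ consecutive entries of a tour. The following count goes back to~\cite{Cha90,Afs}.

\begin{lemma}\label{l:win}
Over all queries, there are at most $5^\lambda S$ distinct windows of length $\lambda$.
\end{lemma}
\begin{proof}
A step goes down one of two pointers, returns along one of two pointers, or is idle. The sequence of step types determines the first position of least depth in the window. All entries are descendants of the node at that position. Reading the steps forwards and backwards from there tells which pointers lead to each entry. So the step types and this one node determine the window.
\end{proof}

Let $\bv=(v^{(1)},\dots,v^{(t)})$ consist of vectors in $\R^d$ with positive entries and $\|v^{(j)}\|_1\ge1$. The \emph{family} $\F(\bv)$ consists of the $t$-slabs
\[
\big\{\bx:\ z_j\le\langle v^{(j)},x^{(j)}\rangle\le z_j+1\ \text{ for all }j\big\},\qquad z_j\in\mathbb Z,\quad 0\le z_j<\|v^{(j)}\|_1 .
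\]
It has at most $2^t\prod_j\|v^{(j)}\|_1$ members, and different tuples $\bv$ give disjoint families. A $t$-point is \emph{generic} if it lies on no slab boundary. A generic point of $[0,1]^{dt}$ lies in exactly one member of each family. We will use the fact that
\begin{equation}\label{eq:vol}
\vol\{x\in\R^d:\ z_l\le\langle v_l,x\rangle\le z_l+1,\ l=1,\dots,d\}=1/|\det(v_1,\dots,v_d)| .
\end{equation}
An instance with fewer than $n$ elements is padded with elements that none of the queries under consideration reports.

\subsection{The Construction}
For $N\ge2$, let $\Omega_N\subset\R^{dt}$ be the set of all tuples $\bv$ as above with $\prod_j\|v^{(j)}\|_1\le N$.

\begin{lemma}\label{l:omega}
$\displaystyle\vol(\Omega_N)\ge\frac{N^d}{2\,(d!)^t}\cdot\frac{(\frac12\ln N)^{t-1}}{(t-1)!}$.
\end{lemma}
\begin{proof}
The positive vectors with $d\ln\|v\|_1\le y$ have volume $e^y/d!$. Hence
\[
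\vol(\Omega_N)=(d!)^{-t}\int_0^{d\ln N}\frac{e^y\,y^{t-1}}{(t-1)!}\,dy .
\]
Keep only the last unit interval. Then use $d\ln N-1\ge\frac12\ln N$ and $1-1/e\ge\frac12$.
\end{proof}

Let $r\le T$ be positive integers. A \emph{schedule} is an injection $\sigma:\{1,\dots,r\}\to\{1,\dots,T\}$. Given $\bv_1,\dots,\bv_r$ and $\sigma$, define positive definite $d\times d$ matrices by $M_j(0)=I$ and
\[
M_j(\ell)=\tfrac1{100}M_j(\ell-1)+
\begin{cases}v_i^{(j)}(v_i^{(j)})^{\top}&\text{if }\ell=\sigma(i)\text{ for some }i,\\0&\text{otherwise.}\end{cases}
\]
The \emph{potential} of family $i$ under $\sigma$ is
\[
\Phi_i^\sigma=\prod_{j=1}^t\sqrt{\det M_j(\sigma(i))}.
\]
Let $\kappa=\kappa(d)$ be the constant for which $\kappa(1+\|v\|_2^2)^{-(d+1)/2}$ has integral $1$ over $\R^d$.

\begin{lemma}\label{l:con}
There are distinct $\bv_1,\dots,\bv_r\in\Omega_N$ such that every schedule $\sigma$ satisfies
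\[
\sum_{i=1}^r\Phi_i^\sigma\ \ge\ \frac rT\,\kappa^t\,\big(2N\cdot10^T\big)^{-d^2t/r}\,\vol(\Omega_N).
\]
\end{lemma}
\begin{proof}
For positive definite $M$, a linear change of variables shows that
\[
f_M(v)=\kappa(\det M)^{-1/2}(1+v^{\top}M^{-1}v)^{-(d+1)/2}
\]
has integral $1$. Fix $\sigma$, put $M^-_{ij}=\frac1{100}M_j(\sigma(i)-1)$, and define
\[
F_\sigma(\bv_1,\dots,\bv_r)=\prod_{i=1}^r\prod_{j=1}^t f_{M^-_{ij}}(v_i^{(j)}).
\]
The matrix $M^-_{ij}$ depends only on vectors scheduled before $i$. Integrating out the vectors in reverse order of $\sigma$ therefore shows that $F_\sigma$ has integral $1$ over $\R^{dtr}$.

There are at most $T^r$ schedules, so the average of $\sum_\sigma F_\sigma$ over $\Omega_N^r$ is at most $(T/\vol(\Omega_N))^r$. A function is at most its average on a set of positive measure. We can thus fix distinct $\bv_i\in\Omega_N$ with
\begin{equation}\label{eq:F}
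F_\sigma\le (T/\vol(\Omega_N))^r\qquad\text{for every }\sigma .
\end{equation}

Put $\rho_{ij}=1+(v_i^{(j)})^{\top}(M^-_{ij})^{-1}v_i^{(j)}$. By the matrix determinant lemma, $\det M_j(\sigma(i))=\rho_{ij}\det M^-_{ij}$. It follows that
\[
F_\sigma=\kappa^{rt}\prod_i(\Phi_i^\sigma)^{-1}\prod_{i,j}\rho_{ij}^{-d/2},
\qquad
\prod_i\rho_{ij}=100^{dT}\det M_j(T).
\]
All the vectors have Euclidean norm at most $N$, so the eigenvalues of $M_j(T)$ are at most $N^2\sum_{\ell\ge0}100^{-\ell}\le2N^2$. Hence $\prod_i\rho_{ij}\le(2N\cdot10^T)^{2d}$ for every $j$. Together with \eqref{eq:F}, this gives
\[
\prod_i\Phi_i^\sigma\ \ge\ \kappa^{rt}\,(2N\cdot10^T)^{-d^2t}\,(\vol(\Omega_N)/T)^r .
\]
The inequality between the arithmetic and geometric means finishes the proof.
\end{proof}

\subsection{Multilevel Reporting Lower Bound}
Take any structure for the input $\F(\bv_1)\cup\dots\cup\F(\bv_r)$, where the $\bv_i$ are distinct. Let $X$ be the set of generic queries in $[0,1]^{dt}$ of cost at most $T/2$. For $\bx\in X$, pad the tour to $T$ entries, and let $\sigma_\bx(i)$ be the reporting time of the output from family $i$. This is a schedule.

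\begin{lemma}\label{l:pack}
$\displaystyle\int_X\sum_{i=1}^r\Phi_i^{\sigma_\bx}\,d\bx\le(d+2)^{dt}S$.
\end{lemma}
\begin{proof}
Fix $\bx$ and $i$, and write $\sigma=\sigma_\bx$. We have $M_j(\sigma(i))=YY^{\top}$, where $Y$ has two kinds of columns:
\begin{itemize}
\item the vectors $10^{-\sigma(i)}e_l$, for the unit vectors $e_1,\dots,e_d$;
\item the vectors $10^{-g}v_{i'}^{(j)}$, for all $i'$ whose \emph{age} $g=\sigma(i)-\sigma(i')$ is nonnegative.
\end{itemize}
By the Cauchy--Binet formula, $\sqrt{\det YY^{\top}}$ is at most the sum of the absolute values of the $d\times d$ minors of $Y$.

Label a column by its unit vector or by its age. Give weight $1$ to a unit vector and weight $10^{-g}$ to age $g$. A \emph{pattern} $\pi$ lists $d$ labels for each level. Let $w(\pi)$ be the product of its weights, and let $\lambda(\pi)$ be its largest age, or $0$ if it has none. Multiplying out over the levels gives
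\[
\Phi_i^{\sigma}\le\sum_\pi w(\pi)\,J(\pi,W).
\]
Here $\pi$ ranges over the patterns all of whose labels name columns, and $W$ is the window of length $\lambda(\pi)$ ending at time $\sigma(i)$. The number $J(\pi,W)$ is the product, over the levels, of the absolute determinants of the $d$ named vectors, taken without their powers of $10$. It depends only on $\pi$ and $W$, because the nodes of $W$ determine the stored $t$-slabs and hence their families.

Now fix a pair $(\pi,W)$ with $J(\pi,W)>0$. The last node of $W$ determines $i$, so each query contributes this term at most once. A contributing query lies in every slab named by an age in $\pi$. It also satisfies $0\le\langle e_l,x^{(j)}\rangle\le1$ for all $l$ and $j$. By \eqref{eq:vol}, the contributing queries have volume at most $1/J(\pi,W)$. So the pair adds at most $w(\pi)$ to the integral. By Lemma~\ref{l:win}, and since the largest age is at most the sum of the ages, the integral is at most
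\[
S\sum_\pi w(\pi)\,5^{\lambda(\pi)}\le S\Big(d+\sum_{g\ge0}2^{-g}\Big)^{dt}=(d+2)^{dt}S.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $r=\lceil Q\rceil$, $T=4(C+1)r$ and $N=n/(2^tr)$. The bound on $t$ gives
\[
N\ge2^{-t-1}\,n/Q\ge(n/Q)^{1/3}\ge2 .
\]
Take the families of Lemma~\ref{l:con}. They have at most $r2^tN=n$ members in total. A generic query in the cube has exactly $r$ outputs, so the expected cost is at most $(C+1)r=T/4$. By Markov's inequality, $\vol(X)\ge\frac12$.

Since $2N\le n\le2^r$, we have $(2N\cdot10^T)^{1/r}\le2\cdot10^{4(C+1)}$. Lemmas~\ref{l:con} and~\ref{l:pack} now give $S\ge2^{-O(t)}\vol(\Omega_N)$. The theorem follows from Lemma~\ref{l:omega}, the bounds on $N$ above, and $(t-1)!\le t^{t-1}$.
\end{proof}

\subsection{The Two Ends of the Trade-off}\label{s:ends}
Let $a,r\ge1$ be integers and let $R\ge1$ be real. Choose \emph{colors} $\bc_1,\dots,\bc_r$, each a $t$-tuple of nonnegative integers with sum $a$. The \emph{moment instance} consists of the families $\F(\bv_i)$ with
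\[
v_i^{(j)}=R^{\,c_i^{(j)}}(1,i,i^2,\dots,i^{d-1}).
\]

\begin{lemma}\label{l:mom}
The moment instance has at most $(2r)^{dt}R^a$ members. Any $d+1$ members from different families meet in volume at most $R^{-da}$. If their colors are not all equal, they meet in volume at most $R^{-da-1}$.
\end{lemma}
\begin{proof}
The number of members is at most $r(2dr^{d-1})^tR^a\le(2r)^{dt}R^a$. Given $d+1$ members, discard in each level $j$ a slab with the smallest exponent, say $m_j$. Apply \eqref{eq:vol} to the other $d$ slabs. A Vandermonde determinant on distinct integers has absolute value at least $1$, so the volume is at most $R^{-(d+1)a+\sum_jm_j}$. Finally, $\sum_jm_j\le a$, with equality only if the colors coincide.
\end{proof}

In the next two proofs, $\eps>0$ is a small constant and $a=\lfloor\eps\log n/\log h\rfloor$. We use each of the $r=\binom{a+t-1}{t-1}$ colors once. Since $h\ge\log n$, we have
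\begin{equation}\label{eq:r}
r\le(a+1)^{t-1}\le h^{t-1},\qquad r=\Omega\big((\log n/\log h)^{t-1}\big).
\end{equation}
The exponents written as $O(1)$ do not depend on $\eps$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:fast}]
If $a<d$, the claim is $Q=\Omega(\log n)$. This holds for $n$ disjoint $t$-slabs with all normals $(1,\dots,1)$, because fewer than $2^{\ell}$ nodes can be reached by paths with at most $\ell$ nodes.

Otherwise $r\ge d+1$. Define $R$ by $(2r)^{dt}R^a=n$. By \eqref{eq:r}, $R\ge h^{1/\eps-O(1)}$. Store the moment instance. The tour of a generic query in the cube has at most $T=2(Q+Cr)$ entries. Its $r$ reporting times contain at least $r/(2d+2)$ disjoint runs of $d+1$ consecutive reporting times. One of these runs lies in a window of length at most $\lambda=\lfloor(2d+2)T/r\rfloor$.

By Lemma~\ref{l:win}, there are at most $3\cdot10^\lambda S$ ways to choose such a window and a set of positions in it. By Lemma~\ref{l:mom}, each choice serves queries of volume at most $R^{-da-1}$. Therefore
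\[
3\cdot10^\lambda\,hn^d\ \ge\ R^{da+1}=R\,n^d(2r)^{-d^2t}.
\]
So $10^\lambda\ge h^{1/\eps-O(1)}\ge h$ when $\eps$ is small. This gives $T=\Omega(r\log h)$. Since $\log h\to\infty$, we also get $Q=T/2-Cr=\Omega(r\log h)$. Now apply \eqref{eq:r}.
\end{proof}

For Problem~\ref{p:range}, the members of the moment instance become the queries. The next lemma is a form of the argument of Chazelle and Rosenberg~\cite{CR}.

\begin{lemma}\label{l:dual}
Suppose that $r$ families have $m$ members in total, and that any $d+1$ members from different families meet in volume at most $1/(2nr^{d+1})$. Then there is a set of at most $n$ generic $t$-points such that every structure answering these $m$ queries has $Q\ge rn/(4m)$ or $S=\Omega(rn)$.
\end{lemma}
\begin{proof}
Draw $n$ uniform points from the cube. Discard a point if some other point lies with it in $d+1$ common queries. Each point is discarded with probability at most $\frac12$, so some outcome keeps $n'\ge n/2$ points. The total output of the $m$ queries is $rn'$.

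Suppose that $Q<rn/(4m)$, so that $m\le mQ\le rn'/2$. The $m$ tours then have at most $(2C+1)rn'$ entries in total. They contain at least $rn'-m\ge rn'/2$ pairs of consecutive reporting times. At least $rn'/4$ of these pairs are at most $\lambda=8C+4$ steps apart.

Each such pair spans a window whose two ends store two different output points. Two points share at most $d$ queries, so a given window arises in this way at most $d$ times. Lemma~\ref{l:win} gives $rn'/4\le2d\,5^\lambda S$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:small}]
If $a=0$, the claim is the trivial bound $S=\Omega(n)$. Otherwise define $R$ by $R^{da+1}=2nr^{d+1}$. Then $R\ge n^{1/(2da)}\ge h^{1/(2d\eps)}$. By Lemma~\ref{l:mom}, Lemma~\ref{l:dual} applies with $m\le(2r)^{dt}(2nr^{d+1}/R)^{1/d}$. For small $\eps$,
\[
\frac{rn}{4m}\ \ge\ n^{1-1/d}\,h^{1/(2d^2\eps)-O(1)}\ >\ hn^{1-1/d}\ \ge\ Q .
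\]
Hence $S=\Omega(rn)$, and \eqref{eq:r} finishes the proof.
\end{proof}

For curves we also need the following statement. For unrestricted normals, a sharper dependence on $h$ is proved in~\cite{AC1}.

\begin{lemma}\label{l:lin}
For $h\ge1$, range reporting with size at most $hn$ requires $Q=\Omega(n^{1-1/d}/h^{O(1)})$, even if the queries come from a moment instance.
\end{lemma}
\begin{proof}
Take $a=1$, equal colors, and $R^d=2nr^{d+1}$. Let $r$ be a sufficiently large constant multiple of $\lceil h\rceil$, so that the second alternative of Lemma~\ref{l:dual} is impossible. Then $Q\ge rn/(4(2r)^{dt}R)$.
\end{proof}

\subsection{The Lower Bound for \Frechet{} Queries in $\R^d$}
Our stabbing bounds use only generic queries, and the cost of a query depends only on its output. We may therefore keep one generic query for each output. So in all the worst-case bounds above, we have finitely many $t$-slabs and finitely many generic $t$-points.

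We map both to curves, so that the distance is at most $1$ exactly when the $t$-slab contains the $t$-point. The distance is symmetric, so either side can serve as the input. The idea of encoding a slab by two balls, and a point by a vertex or an edge, comes from~\cite{AD}.

For a unit vector $\nu$ and reals $\alpha<\beta$, put $w^+=(1+\eps\alpha)\nu$ and $w^-=(-1+\eps\beta)\nu$. As $\eps\to0$,
\begin{equation}\label{eq:lens}
\begin{aligned}
\|w^+-\eps y\|^2&=1+2\eps(\alpha-\langle\nu,y\rangle)+O(\eps^2),\\
\|w^--\eps y\|^2&=1+2\eps(\langle\nu,y\rangle-\beta)+O(\eps^2).
\end{aligned}
\end{equation}
For small $\eps$, and for $y$ on neither boundary, both distances are thus at most $1$ exactly when $\alpha\le\langle\nu,y\rangle\le\beta$. By finiteness, one $\eps>0$ works for the whole instance.

\subsubsection{Discrete \Frechet{} queries}
Let $o_j=10je_1$. Map $\bx$ to the curve with vertices $o_j+\eps x^{(j)}$, for $j=1,\dots,t$. Map a $t$-slab to the curve that visits, for $j=1,\dots,t$, the two vertices $o_j+w^+$ and $o_j+w^-$ of its $j$-th slab.

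Vertices from different levels are more than $1$ apart. So the only traversal that can succeed pairs both vertices of level $j$ with $o_j+\eps x^{(j)}$. By \eqref{eq:lens}, it succeeds exactly when the $t$-slab contains $\bx$.

\subsubsection{The continuous case}
Write the points of $\R^{2d-2}$ as pairs $(p,p')$ of vectors in $\R^{d-1}$. Call a slab \emph{special} if it has the form
\[
\alpha\le\langle\nu,p+\zeta p'\rangle\le\beta,\qquad\|\nu\|=1,\quad\zeta\in\R .
\]

\begin{lemma}\label{l:cont}
Finitely many special $t$-slabs and generic $t$-points in $\R^{2d-2}$ can be mapped to curves in $\R^d$ with $3t+1$ and $2t$ vertices, respectively, so that the continuous \Frechet{} distance is at most $1$ exactly when the $t$-slab contains the $t$-point.
\end{lemma}
\begin{proof}
Write $\R^d=\R\times\R^{d-1}$, and call the first coordinate the height. Choose $H$ with $|\zeta|\le H-2$ for all the slabs. We describe level $j$ with heights measured from $2Hj$.

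The point $(p,p')$ gives the edge $\{(\xi,\eps(p+\xi p')):-H\le\xi\le H\}$. Edges of consecutive levels are joined by a segment of constant height. The slab gives the chain
\[
(-H,0),\quad(\zeta,w^+),\quad(\zeta,w^-),\quad(H,0).
\]
Chains of consecutive levels share an endpoint.

Suppose that containment holds in every level. Match the ends of each chain to the ends of the edge. Match both inner vertices to the point of the edge with $\xi=\zeta$. Match each joining segment to the shared endpoint of the chains. For small $\eps$, all these distances are at most $1$, by \eqref{eq:lens} with $y=p+\zeta p'$. Linear interpolation preserves the bound, because the norm is convex.

Conversely, suppose that $\langle\nu,p+\zeta p'\rangle<\alpha$ in some level. A point of the other curve within distance $1$ of $(\zeta,w^+)$ must lie on the edge of that level, at $\xi=\zeta+\delta$ with $|\delta|\le1$. Its squared distance from $(\zeta,w^+)$ is
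\[
1+2\eps\big(\alpha-\langle\nu,p+\zeta p'\rangle\big)+\delta^2-2\eps\delta\langle\nu,p'\rangle+O(\eps^2).
\]
Since $\delta^2-2\eps\delta\langle\nu,p'\rangle\ge-\eps^2\|p'\|^2$, this exceeds $1$ for small $\eps$. So the \Frechet{} distance exceeds $1$. The case $\langle\nu,p+\zeta p'\rangle>\beta$ is the same, with $w^-$ in place of $w^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fr}]
The discrete reduction applies to all our instances in $\R^d$. For the continuous distance, we check that the instances can be made special.

For Theorem~\ref{t:main}, send $x\in\R^d$ to $p=(x_1,\dots,x_{d-1})$ and $p'=(x_d,0,\dots,0)$. A normal $v$ has positive entries, and
\[
\langle v,x\rangle=\langle(v_1,\dots,v_{d-1}),\,p+(v_d/v_1)p'\rangle .
\]
For the other bounds, use the instances of Section~\ref{s:ends} in dimension $D=2d-2$. Put $p=(x_1,x_3,\dots,x_{D-1})$ and $p'=(x_2,x_4,\dots,x_D)$. Then
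\[
\langle(1,i,\dots,i^{D-1}),x\rangle=\langle(1,i^2,\dots,i^{D-2}),\,p+ip'\rangle .
\]
In both cases the slabs are special after normalization. Part (i) now follows from the lower bounds in Theorems~\ref{t:main} and~\ref{t:fast}. Part (ii) follows from the lower bound in Theorem~\ref{t:small} and from Lemma~\ref{l:lin}.
\end{proof}

\section{Data Structures}\label{s:ds}

\subsection{Independent Query Components}
We first simplify the distribution. In each level, group the points of $\R^d$ by the set of slabs containing them, and pick a representative of each group. Enlarge the slabs slightly, so that the representatives keep their memberships and lie on no boundary.

Next replace $\mu_j$ by the uniform distribution on a large number of tiny, disjoint, congruent balls near the representatives. We can do this so that no ball meets a slab boundary, and so that the probability of each group changes by a factor of at most $2$. Costs depend only on outputs, so expected costs and output sizes change by a factor of at most $2^t$.

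We use two standard tools.
\begin{itemize}
\item \emph{Simplicial partitions}~\cite{Mat92}. For $A\ge1$, a sufficiently large finite set in $\R^d$ can be partitioned into classes, each holding a $\Theta(A^{-d})$ fraction of the set. Each class is enclosed in a simplex, and every hyperplane crosses $O(A^{d-1})$ of these simplices.
\item \emph{Bottom-vertex triangulations}~\cite{Cla,CF}. The arrangement of $b\ge1$ generic hyperplanes inside a fixed simplex has a canonical triangulation into a simplicial complex with $O(b^d)$ simplices. The simplices in one cell all share the lowest vertex of that cell. Each simplex is \emph{defined} by $O(1)$ hyperplanes, in the sense that it survives the deletion of any other hyperplane. By the zone theorem~\cite{ESS}, a hyperplane crosses $O(b^{d-1})$ simplices.
\end{itemize}

\begin{lemma}\label{l:one}
Let $\mu$ be one of the simplified distributions, and let $A,B\ge1$. There is a random graph of bounded degree with $O((AB)^d)$ vertices, together with vertex sets $Z(x)$ for $\mu$-almost all points $x$ and vertex sets $V(s)$ for all input slabs $s$ of this level with $\mu(s)\le1/(AB)$, such that:
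\begin{enumerate}
\item[(a)] $Z(x)$ is nonempty and connected, and has $O(B^{d-1})$ vertices;
\item[(b)] if $x\in s$, then $Z(x)\cap V(s)\ne\emptyset$;
\item[(c)] $\E|V(s)|=O(A^{d-1})$ and $\E|Z(x)\cap V(s)|=O(1/(AB))$, where $x$ is drawn from $\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply a simplicial partition to the centers of the balls. We first treat one class, with its conditional distribution $\mu'$.

After a generic rotation, duality turns a point $x$ into a hyperplane $x^*$ and a slab $s$ into a vertical segment $s^*$, and $x\in s$ exactly when $x^*$ meets $s^*$. Fix a large simplex whose interior contains all the segments and meets $x^*$ for every $x$ in the support. Draw $b=\lceil B\rceil$ independent points from $\mu'$, and triangulate the arrangement of their duals inside this simplex. The vertices of the graph are the simplices of the triangulation, and two are adjacent if they share a facet. Let $Z(x)$ be the set of simplices crossed by $x^*$. Then (a) holds for almost all $x$.

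The sample hyperplanes cut $s^*$ into pieces. For each end of each piece, put into $V(s)$ the simplex that contains a point infinitesimally inside the piece at that end. Ties are broken by a fixed symbolic perturbation. If $x\in s$, then almost surely $x^*$ separates the two ends of some piece. It therefore separates one of them from the lowest vertex of the cell containing the piece. So $x^*$ crosses a simplex of $V(s)$, which proves (b).

The expected number of ends is $2+2b\mu'(s)$. Let $y$ be an end of $s^*$ itself, and draw $x$ from $\mu'$. Suppose that $x^*$ crosses the simplex at $y$. If we add $x^*$ to the sample, then $x^*$ must be one of the $O(1)$ hyperplanes defining the new simplex at $y$. By symmetry among the $b+1$ points, this has probability $O(1/b)$.

For an end created by a sample point, condition on that sample point. This fixes $y$, and symmetry among the other $b$ points, including $x$, again gives probability $O(1/b)$. So within the class,
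\[
\E|V(s)|=O(1+B\mu'(s)),\qquad\E|Z(x)\cap V(s)|=O(1/B+\mu'(s)).
\]

Now take the disjoint union of the graphs of all classes. Let $Z(x)$ come from the class of $x$, and let $V(s)$ be the union over the classes with $\mu'(s)>0$. Each such class lies in $s$ or has its simplex crossed by a boundary of $s$. There are thus $O(A^d\mu(s)+A^{d-1})=O(A^{d-1})$ of them. Over these classes, $\sum\mu'(s)=O(A^d\mu(s))=O(A^{d-1}/B)$. Summing the two estimates, the second with weights $\Theta(A^{-d})$, gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:product}]
Let $K=\lceil\log(n/Q)\rceil$. Give each $t$-slab $\bs$ a color $\bc$, which is a tuple of nonnegative integers with $\mu_j(s^{(j)})\le2^{-c^{(j)}}$ for all $j$. Choose it so that the sum $|\bc|$ is as large as possible, subject to $|\bc|\le K$. By maximality, $2^{-|\bc|}\le Q/n+2^t\prod_j\mu_j(s^{(j)})$. Summing over the input gives
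\begin{equation}\label{eq:sum}
\sum_{\bs}2^{-|\bc(\bs)|}\le Q+2^t\,\E[k].
\end{equation}

\emph{One color.} Suppose that color $\bc$ has $m\ge1$ members. Put $\tau=2^{-|\bc|}$ and
\[
L=\min\{\max\{1,m\tau\},\ \tau^{1-d}\}.
\]
Choose $\theta\in[0,1]$ with $\tau^{-\theta(d-1)}=L$. Apply Lemma~\ref{l:one} independently in each level, with $B_j=2^{\theta c^{(j)}}$ and $A_j=2^{c^{(j)}}/B_j$.

The Cartesian product of the $t$ graphs has bounded degree and $O(\tau^{-d})$ vertices. We represent its edges by pointers, and we put a binary tree of depth $O(K)$ above its vertices. Each vertex has a list, and $\bs$ is stored in the lists of all vertices in $\prod_jV(s^{(j)})$. The expected total length of the lists is $O(m\tau^{1-d}/L)=O(m+\tau^{-d})$.

A query descends to a vertex of the connected set $\prod_jZ(x^{(j)})$, which has $O(L)$ vertices. It traverses this set and scans the lists. By (b), it sees every output. By (c) and independence, it scans $O(m\tau)$ entries in expectation. Using Markov's inequality, we fix the random choices so that the size is $O(m+\tau^{-d})$ and the expected cost is $O(K+m\tau)$.

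\emph{All colors.} The total size is
\[
O\Big(n+\sum_{|\bc|\le K}2^{d|\bc|}\Big)=O(n+2^{dK}K^{t-1}).
\]
There are $O(K^t)$ colors, so by \eqref{eq:sum} the expected cost is $O(K^{t+1}+Q+\E[k])=O(Q+\E[k])$. One further list of all inputs serves the remaining queries, which have probability zero.
\end{proof}

\subsection{Fast Stabbing Queries}
We use Chazelle's hierarchical cuttings~\cite{Cha93}. There is a constant $\varrho>1$ such that any $m$ hyperplanes admit a bounded-degree tree of simplicial cells with the following properties. The root is $\R^d$, and the children of a cell partition it. At depth $i$ there are $O(\varrho^{di})$ cells, and each has its interior crossed by at most $m/\varrho^i$ hyperplanes. The leaves have depth at most $\log_\varrho m+O(1)$, and no hyperplane crosses them.

We enlarge the slabs by distinct infinitesimals. The boundary hyperplanes are then distinct, and no query lies on one.

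\begin{proof}[Proof of the upper bound in Theorem~\ref{t:fast}]
For a set $\A$ of $m$ $t$-slabs, a \emph{face of $\A$} is a full-dimensional cell in the arrangement of the boundaries of their last slabs. There are $O(1+m^d)$ faces. We build structures $\mathcal D_j(\A)$, each with one entry node per face. Given the entry for the face containing $x^{(t)}$, the structure $\mathcal D_j(\A)$ reports the members of $\A$ that contain $\bx$ in levels $j,\dots,t$.

\emph{The last level.} We use filtering search~\cite{Cha86}. Walk through all faces in $O(m^d)$ steps, crossing one hyperplane per step. Each step changes the output by one element. Cut the walk into blocks, where a block that starts at a face with output size $k_0$ includes the next $\lfloor k_0/2\rfloor$ faces. For each block, store the union of its outputs in a list.

This list has at most $3k_0/2$ entries, and every output in the block has at least $k_0/2$ elements. Charging each list but the last to the steps of its block, we see that $\mathcal D_t(\A)$ has size $O(m^d)$. A query takes time $O(1+k)$.

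\emph{The other levels.} Fix an integer $b\ge1$. For $j<t$, build a hierarchical cutting for the level-$j$ boundaries. Mark the leaves and the cells whose depth is a positive multiple of $b$. For a cell $u$, let $\A_u$ consist of the members with a level-$j$ boundary crossing the nearest marked proper ancestor of $u$. If there is no such ancestor, let $\A_u=\A$. At depth $i$ we have $|\A_u|\le2m\varrho^{b-i}$. For marked $u$, build $\mathcal D_{j+1}(\A'_u)$, where $\A'_u$ consists of the members of $\A_u$ whose $j$-th slab contains $u$.

Create a node $(u,F)$ for every face $F$ of $\A_u$. For each child $u'$ we have $\A_{u'}\subseteq\A_u$, so $F$ lies in a single face $F'$ of $\A_{u'}$. We store a pointer from $(u,F)$ to $(u',F')$. For marked $u$, we also store a pointer to the entry of $\mathcal D_{j+1}(\A'_u)$ whose face contains $F$. Such pointers between arrangements are also used in~\cite{CZ}.

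A query follows the cells containing $x^{(j)}$ and calls the next level at each marked cell. A member whose $j$-th slab contains $x^{(j)}$ is passed on exactly once, at the first marked cell that its boundaries do not cross.

\emph{Analysis.} Put $\Lambda=\varrho^{db}\log n$. We claim that $\mathcal D_j(\A)$ has size $O(m^d\Lambda^{t-j})$. By induction, depth $i$ contributes
\[
O(\varrho^{di})\cdot O\big((m\varrho^{b-i})^d\Lambda^{t-j-1}\big)=O(m^d\varrho^{db}\Lambda^{t-j-1}),
\]
and there are $O(\log n)$ depths.

The search times, excluding output, satisfy $Q_t=O(1)$ and $Q_j=O(\log n)+O(1+b^{-1}\log n)\,Q_{j+1}$. Hence $Q_1=O(\log n\,(1+b^{-1}\log n)^{t-2})$. One more hierarchical cutting locates the initial face in time $O(\log n)$, using size $O(n^d)$.

Finally, take $b=\max\{1,\lfloor(\log_\varrho h)/(dt^2)\rfloor\}$. Since $\log n\le h^{1/t}$, the size is $O(n^dh^{1-1/t^2})$. This is at most $hn^d$ for large $n$, and the query time is as claimed.
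\end{proof}

\subsection{Range Reporting in Small Space}
We use Chan's partition tree~\cite{Chan12}. For $m$ points it is a bounded-degree tree of simplices of size $O(m)$ and depth $O(\log m)$. The children of a node partition its points, and each leaf holds $O(1)$ points. For a constant $\varrho>1$, a node at depth $i$ holds $O(m/\varrho^i)$ points, and every hyperplane crosses $O(\varrho^{i(1-1/d)}+\log^{O(1)}m)$ nodes at depth $i$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:small}]
Build this tree on the first components of the $t$-points. At each node whose depth is a positive multiple of $b$, store the same kind of structure for the remaining levels. Every level but the last multiplies the size by $O(1+b^{-1}\log n)$.

A query descends through the nodes crossed by the boundary of its slab. From a child that lies inside the slab, it goes down at most $b$ steps and calls the secondary structures it finds there. Points in leaves are tested directly. In the last level, a child inside the slab is reported outright.

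At depth $i$, the query reaches at most $(\varrho^b\log n)^{O(1)}\varrho^{i(1-1/d)}$ nodes, each holding $O(m/\varrho^i)$ points. By induction on the number of levels, the search time is $m^{1-1/d}(\varrho^b\log n)^{O(1)}$. Let $b$ be a sufficiently small constant multiple of $\log h$, rounded up. If $\beta$ is large enough, the search time is at most $hn^{1-1/d}$, and the size is $O(n(\log n/\log h)^{t-1})$.
\end{proof}

\section{Conclusions}\label{s:end}
In every fixed dimension, each additional level of stabbing multiplies the term $(n/Q)^d$ in the space by at least a factor of order $\log(n/Q)$. For independent query components, this is the exact cost. At the two ends of the trade-off, the exact worst-case cost is a factor of order $\log n/\log h$ per level. Three questions remain.
\begin{enumerate}
\item Does Theorem~\ref{t:product} hold for worst-case queries? Our proof uses independence. Without it, the known overhead is $\log^{O(t)}n$, against our lower bound of $\log^{t-1}(n/Q)$. Any stronger lower bound for $Q\ge\log^{t+1}n$ must go beyond averaging over a product distribution.
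\item What is the full trade-off for the continuous \Frechet{} distance when $d\ge3$? Theorem~\ref{t:fr} brings in the dimension $2d-2$ at both ends, but we give no matching data structures.
\item Do the bounds hold in the semigroup model? Our proofs count windows of a search tree, which have no counterpart there.
\end{enumerate}

\end{document}
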